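\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand\ex{\mathrm{ex}}
\newcommand\cl{\mathrm{cl}}
\newcommand\ent{\mathbf{h}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
\newcommand\cJ{{\mathcal J}}

\title{Generalized Tur\'an results for block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,H,F)$ be the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices. If $F$ is a tree (Letzter) or a disjoint union of equal cliques (Gerbner), then for every $F$-free $H$ this function is $\Theta(n^b)$ for an integer $b$. We find all the graphs $F$ with this property: they are exactly the graphs whose blocks are all complete. For these graphs $F$, we determine the order of magnitude of $\ex(n,H,F)$ for every $H$. For each other fixed $F$, we show that the exponents of $\ex(n,H,F)$ are dense modulo $1$ as $H$ varies. Both results extend to uniform hypergraphs.
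\end{abstract}

\section{Introduction}

Given graphs $H$ and $F$, the generalized Tur\'an number $\ex(n,H,F)$ is the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices. Alon and Shikhelman \cite{AS} began to investigate this function in general; see \cite{GP} for a survey. The first question about it is its order of magnitude. We always assume that $F$ has no isolated vertices. If $H$ is $F$-free, we define the \textit{exponent}
\[\alpha(H,F)=\limsup_{n\to\infty}\frac{\log \ex(n,H,F)}{\log n}.\]

For a few graphs $F$ the order of magnitude is known for every $H$. Gy\H ori, Pach and Simonovits \cite{GyPS} observed that $\ex(n,H,K_r)=\Theta(n^{|V(H)|})$ if $H$ is $K_r$-free. Alon and Shikhelman \cite{AS} proved that $\ex(n,H,F)=\Theta(n^b)$ with an integer $b$ if $H$ and $F$ are trees, and asked whether it suffices that $F$ is a tree. Letzter \cite{Let} showed that it does. Gerbner, Methuku and Vizer \cite{GMV} found the order of magnitude of $\ex(n,K_s,tK_r)$, where $tK_r$ consists of $t$ disjoint copies of $K_r$. Gerbner \cite{Ger} extended this to every $H$ and to hypergraphs, and the exponent is again an integer.

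Other forbidden graphs behave differently. If $F$ is bipartite and contains a cycle, then $1<\alpha(K_2,F)<2$. Bollob\'as and Gy\H ori \cite{BGy} proved $\ex(n,K_3,C_5)=\Theta(n^{3/2})$. Building on the work of Bukh and Conlon \cite{BC}, Hou and Yang \cite{HY} showed that every rational number that is at least $1$ is an exponent. There the forbidden graph depends on the exponent.

We classify the forbidden graphs whose exponents are all integers, and we do so for $p$-uniform hypergraphs ($p$-graphs) with any $p\ge 2$. The above definitions apply to $p$-graphs without change. The \textit{shadow} $\partial F$ is the graph of the pairs contained in an edge of $F$; thus $\partial F=F$ if $p=2$. The \textit{blocks} of a graph are its maximal $2$-connected subgraphs and its bridges. A \textit{block graph} is a graph, not necessarily connected, whose blocks are all complete.

Let $S_1,\dots,S_b$ be disjoint non-empty subsets of $V(H)$. The \textit{$m$-fold blowup of $S_1,\dots,S_b$} is obtained as follows. We replace each vertex $v$ of these sets by $(v,1),\dots,(v,m)$, and keep the other vertices. For each $(j_1,\dots,j_b)\in[m]^b$, we place a copy of $H$ in which every $v\in S_i$ is played by $(v,j_i)$. If $H$ is $F$-free, let $b(H,F)$ be the largest $b\ge 0$ such that the $|V(F)|$-fold blowup of some $b$ sets is $F$-free.

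Our results are the following.

\begin{thm}\label{block}
Let $F$ be a $p$-graph whose shadow is a block graph. Then $\ex(n,H,F)=\Theta(n^{b(H,F)})$ for every $F$-free $p$-graph $H$.
\end{thm}

\begin{thm}\label{dense}
Let $F$ be a $p$-graph whose shadow is not a block graph. Then the fractional parts of the numbers $\alpha(H,F)$, where $H$ runs over the $F$-free $p$-graphs, are dense in $[0,1]$.
\end{thm}

\begin{corollary}
The following are equivalent for a $p$-graph $F$.
\begin{enumerate}
\item Every block of $\partial F$ is complete.
\item For every $F$-free $H$ we have $\ex(n,H,F)=\Theta(n^{b(H,F)})$.
\item For every $F$-free $H$ there is an integer $b$ with $\ex(n,H,F)=n^{b+o(1)}$.
\end{enumerate}
\end{corollary}

Theorem \ref{block} covers the cases settled by Letzter and by Gerbner, and also, for example, friendship graphs, disjoint unions of arbitrary cliques and trees, and linear paths in hypergraphs. Gerbner's formula for $tK_r^p$ uses only one-element sets $S_i$, and this gives the same number. Indeed, if blowing up one vertex of each $S_i$ creates $t$ disjoint cliques, then so does blowing up the whole sets, since the $j$th clique can use the index $j$ throughout.

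Most of our work goes into Theorem \ref{dense}. It applies even if the non-complete block is a small part of $F$ surrounded by much larger cliques. The proof does not compute any individual exponent, and does not show that the $\limsup$ is a limit. It works without change if the exponent is defined with $\liminf$.

Several ingredients have precedents. In the proof of Theorem \ref{block} we choose the sets $S_i$ in the spirit of Letzter \cite{Let}, with a lemma of F\"uredi replacing her use of degeneracy. F\"uredi and Komj\'ath \cite{FK} used hypergraphs of large girth to handle non-complete $2$-connected forbidden graphs in the theory of universal graphs. Lemma \ref{random} is a version of the usual random construction of expander codes, see \cite{SS}. The group in our last construction is a truncated form of the Magnus representation of partially commutative groups, see \cite{DK}.

\section{Proofs}

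Throughout, $f=|V(F)|$. An \textit{embedding} is an injective map that takes edges to edges. The numbers of embeddings and of copies of $H$ differ by a constant factor. The \textit{agreement set} of two maps is the set of points where they are equal. Both upper bound arguments use the following form of the delta-system lemma.

\begin{lemma}[F\"uredi \cite{Fur}]\label{fur}
For every $H$ and $f$ there is $\gamma>0$ with the following property. For every non-empty set $R$ of embeddings of $H$ into a $p$-graph, there are $R^*\subseteq R$ with $|R^*|\ge\gamma|R|$ and a family $\cJ\ni V(H)$ of subsets of $V(H)$, closed under intersection, such that
\begin{enumerate}
\item[(i)] the sets $V_v=\{x(v):x\in R^*\}$, $v\in V(H)$, are pairwise disjoint;
\item[(ii)] the agreement set of any two members of $R^*$ is in $\cJ$;
\item[(iii)] for every $x\in R^*$ and $Y\in\cJ\setminus\{V(H)\}$, there are $f$ members of $R^*$, including $x$, such that any two of them have agreement set $Y$.
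\end{enumerate}
\end{lemma}

Here a random partition of the host gives (i) for a constant proportion of $R$, and F\"uredi's lemma is applied to the resulting partite family of images, with this partition.

We begin with Theorem \ref{block}, which we repeat.

\begin{theorem*}
Let $F$ be a $p$-graph whose shadow is a block graph. Then $\ex(n,H,F)=\Theta(n^{b(H,F)})$ for every $F$-free $p$-graph $H$.
\end{theorem*}

\begin{proof}
A copy of $F$ uses at most $f$ indices. Hence if an $f$-fold blowup is $F$-free, then so is the $m$-fold blowup of the same sets for every $m$. Taking $m=\lfloor n/|V(H)|\rfloor$ gives the lower bound.

Let $G$ be an $F$-free $p$-graph on $n$ vertices, and apply Lemma \ref{fur} to all the embeddings of $H$ into $G$. Let $\cl(Y)$ be the smallest member of $\cJ$ containing $Y$. If $\cl(\emptyset)=V(H)$, then $|R^*|=1$ and we are done. Otherwise, let $Y_1,\dots,Y_b$ be the distinct inclusion-maximal sets of the form $\cl(\{v\})$, and let $S_i=\{v:\cl(\{v\})=Y_i\}$. By maximality, $\cl(\emptyset)$ avoids every $S_i$, and $\cl(\{v\})$ meets $S_i$ only if $v\in S_i$.

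By (ii), two members of $R^*$ that agree at a vertex of $S_i$ agree on $Y_i$. The sets $Y_i$ cover $V(H)$, thus $|R^*|\le n^b$. It also follows that any two of the sets $x(S_i)$, $x\in R^*$, $i\le b$, are equal or disjoint. We call these sets \textit{traces}. It is enough to show that the $f$-fold blowup of $S_1,\dots,S_b$ is $F$-free.

Assume that it contains $F$. Each vertex $a$ of $F$ then has a \textit{role} $\rho(a)\in V(H)$, and also an index if its role is in some $S_i$. Any two vertices of a block of $\partial F$ lie in a common edge. Therefore, the vertices of a block with roles in the same $S_i$ have the same index.

Order the blocks so that each shares at most one vertex with the union of the earlier ones. We define $\varphi:V(F)\to V(G)$ block by block, maintaining that $\varphi(a)\in V_{\rho(a)}$ and that vertices mapped into the same trace have the same index. These two properties imply that $\varphi$ is injective.

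Let $Q$ be the next block. If $Q$ shares a vertex $a$ with the earlier blocks, let $Y=\cl(\{\rho(a)\})$, and otherwise let $Y=\cl(\emptyset)$. Fewer than $f$ vertices of $G$ have been used. By (iii), there is $x\in R^*$ such that $x(V(H)\setminus Y)$ avoids them, and $x(\rho(a))=\varphi(a)$ if $a$ exists. Put $\varphi(a')=x(\rho(a'))$ for $a'\in V(Q)$. If $a$ exists and $\rho(a)\in S_i$, then the vertices newly mapped into $x(S_i)$ have the index of $a$. Every other trace $x(S_i)$ was unused, and receives vertices of only one index. Thus both properties are maintained. Every edge of $F$ lies in a block, so $\varphi$ embeds $F$ into $G$, a contradiction.
\end{proof}

We turn to Theorem \ref{dense}. For a graph $W$ and $Y\subseteq V(W)$, the \textit{sunflower} $S_N(W,Y)$ is obtained from $N$ disjoint copies of $W$ by identifying the copies of each vertex of $Y$. The key statement concerns graphs only.

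\begin{proposition}\label{key}
Let $F$ be a graph that is not a block graph, and let $\delta>0$. Then there are a graph $W$, a set $C\subseteq V(W)$ and $\varepsilon>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $R$ be a set of maps from $V(W)$ to $[n]$. If the agreement set $Y$ of any two members of $R$ contains $C$ and $S_f(W,Y)$ is $F$-free, then $|R|\le n^{1+\delta}$.
\item[(b)] For every $N\ge 1$ we have $\ex(n,S_N(W,C),F)=\Omega(n^{(1+\varepsilon)N})$.
\end{enumerate}
\end{proposition}

We first deduce Theorem \ref{dense} from it.

\begin{theorem*}
Let $F$ be a $p$-graph whose shadow is not a block graph. Then the fractional parts of the numbers $\alpha(H,F)$, where $H$ runs over the $F$-free $p$-graphs, are dense in $[0,1]$.
\end{theorem*}

\begin{proof}
Fix $\delta>0$ and apply Proposition \ref{key} to $\partial F$. For a graph $G$, let $G^{(p)}$ be the $p$-graph on $V(G)$ whose edges are the $p$-cliques of $G$. Then $G^{(p)}$ is $F$-free if and only if $G$ is $\partial F$-free. Let $H_N=S_N(W,C)^{(p)}$. By (b), $H_N$ is $F$-free and $\alpha(H_N,F)\ge(1+\varepsilon)N$.

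Consider an $F$-free $p$-graph on $n$ vertices, and apply Lemma \ref{fur} to the embeddings of $H_1$ with a given restriction to $C$. Every clique of a sunflower lies in one of its copies of $W$. Hence for each agreement set $Y$ of two members of $R^*$, the host contains $S_f(W,Y)^{(p)}$, and so $S_f(W,Y)$ is $\partial F$-free. By (a), there are $O(n^{1+\delta})$ embeddings with the given restriction. Therefore, each embedding of $H_N$ extends to $O(n^{1+\delta})$ embeddings of $H_{N+1}$, and
\[\alpha(H_{N+1},F)\le\alpha(H_N,F)+1+\delta.\]
The sequence $\alpha(H_N,F)-N$ tends to infinity and never increases by more than $\delta$ in one step. Thus its fractional parts meet every subinterval of $[0,1]$ that is longer than $\delta$.
\end{proof}

The rest of the paper proves Proposition \ref{key}. A non-complete block lets us force several vertices to determine another one (Lemma \ref{link}). From this we build a large graph that is determined by a single vertex once a suitable subset is fixed (Lemma \ref{gen}). Then we connect many such graphs so that one of them nearly determines the others, but need not determine them completely.

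Fix a non-complete block $B$ of the graph $F$, and let $k=|V(B)|\ge 4$. A \textit{cluster} of a graph is a connected component of the union of its blocks with at least $k$ vertices. Let $\Gamma$ be the cluster of $F$ containing $B$, and let $M=|V(\Gamma)|-1\ge k-1$. A graph is \textit{thin} if each of its clusters has at most $M$ vertices. Subgraphs and disjoint unions of thin graphs are thin. We write $K_c+G$ for the graph obtained from $G$ by adding $c$ vertices adjacent to all other vertices.

\begin{lemma}\label{red}
There are an integer $c\ge 0$, a graph $U$, and a family $\cB$ of connected graphs with at most $f$ vertices such that
\begin{enumerate}
\item[(i)] for every graph $G$ disjoint from $U$, the graph $K_c+(U\cup G)$ is $F$-free if and only if $G$ is $\cB$-free;
\item[(ii)] no member of $\cB$ is thin;
\item[(iii)] some $F_0\in\cB$ has $\Gamma$ as a cluster, and its other clusters have at most $M$ vertices.
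\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subseteq V(F)\setminus V(\Gamma)$ be a smallest set such that $F-V(\Gamma)-X$ is thin, and let $c=|X|$. If $F-X'$ is thin, then $X'$ meets $V(\Gamma)$ and has at least $c$ further vertices. Hence $K_c+G$ is $F$-free for every thin $G$.

Consider the graphs whose components have at most $f$ vertices, in which each isomorphism class occurs at most $f$ times as a component, and each connected thin graph with at most $f$ vertices occurs exactly $f$ times. Among them, choose $U$ with the most components such that $K_c+U$ is $F$-free. Let $\cB$ consist of the connected graphs with at most $f$ vertices that occur fewer than $f$ times as components of $U$. Then (ii) holds.

If $G$ contains a member of $\cB$, then $K_c+(U\cup G)$ contains $F$ by the choice of $U$. Assume that $G$ is $\cB$-free and $K_c+(U\cup G)$ contains $F$. After deleting the vertices of $K_c$, this copy of $F$ has at most $f$ components. Those in $G$ can be moved to distinct unused components of $U$. This gives $F$ in $K_c+U$, a contradiction that proves (i).

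Let $F_0$ be the component of $F-X$ containing $\Gamma$. Each block of $F$ with at least $k$ vertices lies in $\Gamma$ or is disjoint from it. Thus $\Gamma$ is a cluster of $F-X$, and the other clusters have at most $M$ vertices. In particular, the other components of $F-X$ are thin. If $F_0\notin\cB$, then $U$ contains $F-X$ and $K_c+U$ contains $F$, a contradiction.
\end{proof}

We call $Y\subseteq V(G)$ \textit{closed} in $G$ if $S_f(G,Y)$ is $\cB$-free. Then $S_N(G,Y)$ is $\cB$-free for every $N$, and $Y\cap V(G')$ is closed in every subgraph $G'$ of $G$.

A \textit{frame} is a finite vertex set with some pairwise disjoint $M$-sets, called \textit{cells}, and some $(k-1)$-sets, called \textit{links}. Cells and links are the \textit{parts} of the frame. We regard a frame as a graph by placing a clique on each part, and distances refer to this graph. The \textit{girth} of a frame is the smallest number of parts on a cycle of its vertex-part incidence graph. The frame is \textit{acyclic} if there is no such cycle. It is \textit{full} if its girth is more than $f$ and each vertex lies in a cell and in at least $f$ links.

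A frame of girth more than $f$ is $\cB$-free. Indeed, in a subgraph with at most $f$ vertices, every cycle, and hence every block, lies in one part. Blocks with at least $k$ vertices lie in cells. As the cells are disjoint, the subgraph is thin.

\begin{lemma}\label{greedy}
Let $\Phi$ be a connected acyclic frame with at most $g$ parts. Let $A$ be a frame of girth more than $g$ in which each vertex lies in a cell and in at least $g$ links. Then every bijection from a link of $\Phi$ to a link of $A$ extends to an injection of $V(\Phi)$ into $V(A)$ that maps cells onto cells and links onto links.
\end{lemma}

\begin{proof}
We map the parts one by one, so that each new part shares exactly one vertex $v$ with the earlier ones. A link goes to an unused link through the image of $v$. A cell goes to the cell of the image of $v$, which is unused since $v$ lies in only one cell. By the girth, the chosen part contains no other used vertex.
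\end{proof}

\begin{lemma}\label{link}
If a closed set $Y$ of a full frame $A$ contains $k-2$ vertices of a link $E$, then it contains $E$.
\end{lemma}

\begin{proof}
Assume that $E\setminus Y=\{v\}$. Let $u,u'$ be non-adjacent vertices of $B$. Obtain $F_1$ from $F_0$ by identifying $u$ and $u'$ and completing the image of $B$ to a $K_{k-1}$. This clique is a block of $F_1$, and the other blocks are unchanged. The image of $\Gamma$ has $M$ vertices, so $F_1$ is thin. Using new vertices, enlarge each cluster of $F_1$ to a cell and each block with fewer than $k$ vertices to a link. We obtain a connected acyclic frame with at most $f$ parts. By Lemma \ref{greedy}, $F_1$ embeds into $A$ so that the image of $B$ goes onto $E$ and the identified vertex goes to $v$.

We lift this map to $S_2(A,Y)$, using the second copy of $A$ for the component of $u'$ in $F_0-E(B)$, and the first copy for all other vertices. The lift is injective since $v\notin Y$. It preserves the edges of $B$ since $E\setminus\{v\}\subseteq Y$ and $uu'$ is not an edge. It clearly preserves the other edges. Thus $S_2(A,Y)$ contains $F_0\in\cB$, a contradiction.
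\end{proof}

Let $\eta=1/(4M+4)$, so that $\eta\le 1/(4k)$.

\begin{lemma}\label{random}
Fix $g\ge f$ and $L$. For every sufficiently large $n$ divisible by $M$, there is a full frame on $n$ vertices with girth more than $g$ and maximum degree $O(1)$, in which each link has a distinguished vertex, its head, and the following hold.
\begin{enumerate}
\item[(i)] If $|X|,|Y|\ge\eta n$, then more than $Ln$ links have their head in $X$ and all their other vertices in $Y$.
\item[(ii)] Every closed proper subset of the vertex set has fewer than $\eta n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition the vertices into cells, and let $\Delta\ge f$ be a large constant. For each vertex in turn, we create $\Delta$ links with this head. We pick the other vertices of a link one by one, uniformly among the vertices that have been picked fewer than $4k\Delta/\eta$ times and are at distance more than $g$ from the vertices already in the link. The degrees remain bounded and the girth remains more than $g$. At each step at most $\eta n/4+O(1)\le\eta n/2$ vertices are unavailable.

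Fix $X,Y$ as in (i). Conditioned on the earlier links, the vertices picked for a link all lie in $Y$ with probability at least $\gamma=(\eta/2)^k$. By comparison with a binomial variable and Chernoff's bound, the probability that at most $\gamma\eta\Delta n/2$ links are counted in (i) is at most $\exp(-\gamma\eta\Delta n/8)$. There are at most $4^n$ pairs $X,Y$. Thus for large $\Delta$, (i) holds with probability $1-o(1)$.

Fix a set $X$ of size $s$, where $1\le s<\eta n$. Conditioned on the earlier links, some vertex picked for a link lies in $X$ with probability at most $2ks/n\le 1/2$. The probability that for some such $X$ this happens for every link with head in $X$ is at most
\[\sum_{1\le s<\eta n}\binom ns\left(\frac{2ks}{n}\right)^{\Delta s}\le\sum_{s\ge1}\left(6k\cdot 2^{1-\Delta}\right)^s<\frac12.\]
Take a frame where this does not happen and (i) holds. Then for every proper subset $Y$ with $|Y|\ge\eta n$, some link has exactly one vertex outside $Y$. By Lemma \ref{link}, $Y$ is not closed.
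\end{proof}

The vertices of an acyclic frame that lie in no cell are called its \textit{ends}.

\begin{lemma}\label{gen}
Let $\Phi$ be an acyclic frame in which each vertex lies in a link and each end lies in exactly one link. Then there are a full frame $A$ and a set $Z\subsetneq V(A)$ such that
\begin{enumerate}
\item[(i)] no set strictly between $Z$ and $V(A)$ is closed in $A$;
\item[(ii)] we can identify the ends of $\Phi$ with vertices of $V(A)\setminus Z$, at pairwise distance more than $f$ in $A$, so that $Z$ is closed in the resulting frame $A\cup\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \textit{pattern} is an isomorphism class of connected graphs with at most $f$ vertices, with a root vertex and a set of marked vertices. Let $\tau$ be the number of patterns. Let $g\ge f$ be at least the number of parts and the number of ends of $\Phi$. Take $A$ from Lemma \ref{random} with girth more than $3g$, $L=g+\tau f^2$ and $n$ large. The empty set is closed in $A$. Let $Z$ be a maximal closed proper subset of $V(A)$. Then (i) holds and $|Z|<\eta n$.

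Mark the vertices of $Z$. The \textit{type} of a vertex $v$ is the set of patterns that occur as subgraphs of $A$ rooted at $v$. For each $v$ and each pattern in its type, fix one such subgraph, and call it a \textit{witness}. A link is \textit{reserved} if it contains an edge of a witness. At most $\tau f^2n$ links are reserved. Let $\beta=O(1)$ bound the number of vertices within distance $f$ of a vertex. A type is \textit{rare} if at most $g\beta$ vertices have it. Only $O(1)$ vertices have a rare type.

Discard the cells that meet $Z$ or contain a vertex of rare type. After that, while some remaining vertex lies in fewer than $g$ non-reserved links inside the remaining set, select such a vertex and discard its cell. Assume that this step is performed $\lceil\eta n\rceil$ times. Let $X$ be the set of selected vertices and $Y$ be the remaining set at that time. Then $|Y|\ge n-2M\eta n-O(1)\ge\eta n$. At most $gn+\tau f^2n=Ln$ links have their head in $X$ and their other vertices in $Y$, contradicting Lemma \ref{random}.

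Hence the process stops with a non-empty union of cells, inside which each vertex lies in at least $g$ non-reserved links. By Lemma \ref{greedy}, each component of $\Phi$ can be mapped injectively into the frame formed by these cells and links. Let $\psi$ denote all these maps together; the images of different components may overlap. We identify each end $r$ with a vertex of $A$ of the same type as $\psi(r)$. These types are not rare, so we can greedily choose the vertices at pairwise distance more than $f$. They are not in $Z$, since the type of a vertex shows whether it is marked.

Assume that $S_f(A\cup\Phi,Z)$ contains a member of $\cB$. Its projection to $A\cup\Phi$ is a connected subgraph $P$ with at most $f$ vertices. We will find a copy of $P$ in $A$ with the same marking. Then $S_f(A,Z)$ contains the same member of $\cB$, a contradiction.

We may assume that $P$ is not a subgraph of $A$. As the ends are far apart in $A$, the graph $P$ consists of a subgraph of one component $\Phi'$ of $\Phi$, and disjoint connected subgraphs of $A$ hanging at some ends of $\Phi'$. We map the first subgraph by $\psi$, and replace the subgraph hanging at $r$ by the witness of its pattern at $\psi(r)$. This preserves edges and marking.

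If the map is not injective, then for some end $r$, a path of at most $2f$ witness edges joins $\psi(r)$ to another vertex of $\psi(\Phi')$. This path uses no edge of the image of the unique link of $\Phi'$ through $r$, because that image is not reserved. In the incidence tree of $\psi(\Phi')$, the path between the same two vertices does use that link. We obtain a cycle with at most $g+2f\le 3g$ parts in the incidence graph of $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $w=(k-2)^f$, choose an integer $t\ge\max\{2,w^2/\delta\}$, and let $s=t^{w-1}$. Let $\Lambda$ be the Kneser graph whose vertices are the $s$-subsets of a ground set of size $(t+2w+1)s$, two being adjacent if they are disjoint. A \textit{configuration} is a sequence $(i,T_1,\dots,T_w)$, where $i\in V(\Lambda)$ and $T_1,\dots,T_w$ are disjoint non-empty cliques of $\Lambda$ in the neighborhood of $i$, with no edges between different ones. We write $T+i$ for $T\cup\{i\}$.

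A \textit{branch} of depth $1$ at a vertex $v$ is a link formed by $v$ and $k-2$ new vertices, which will be ends. A branch of depth $d+1$ at $v$ consists of a link formed by $v$ and $k-2$ new vertices, a new cell through each of these $k-2$ vertices, and $f$ branches of depth $d$ at every vertex of these cells.

For each configuration $\omega=(i,T_1,\dots,T_w)$ we build a connected acyclic frame $\Theta_\omega$ on new vertices. Each vertex $v$ gets a \textit{label} $\lambda(v)$, which is a clique of $\Lambda$.
\begin{enumerate}
\item Take a rooted tree of depth $f$ in which each non-leaf has $k-2$ children, with root $r$ and leaves $\ell_1,\dots,\ell_w$. Each non-leaf forms a link with its children.
\item Put each vertex except $r$ into its own cell, using new vertices. The cell of $\ell_a$ and its vertices are called \textit{special}, and these vertices get the label $T_a+i$. All other vertices so far get the label $\{i\}$.
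\item For each vertex $v\ne r$ created in the first two steps and each $j\in\lambda(v)$, add $f$ branches of depth $f$ at $v$. Their new vertices get the label $\{j\}$.
\end{enumerate}
The ends of $\Theta_\omega$ are $r$ and the ends of the branches. They are at distance at least $f$ from the special vertices.

For $j\in V(\Lambda)$, let $\Phi_j$ consist of those parts of all the frames $\Theta_\omega$ in which every vertex has label $\{j\}$. Apply Lemma \ref{gen} to $\Phi_j$ to obtain $A_j$ and $Z_j$, identify the ends as described there, and give the vertices of $A_j$ the label $\{j\}$. Let $D$ be the union of all the frames $\Theta_\omega$ and $A_j$, and let $Z=\bigcup_j Z_j$. A cycle in the incidence graph of $D$ either lies in some $A_j$, or passes through some $A_j$ between two different ends. Thus the girth is more than $f$, and $D$ is full. We define
\[W=K_c+(U\cup D),\qquad C=V(K_c)\cup V(U)\cup Z.\]

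First we prove (a). By Lemma \ref{red}, the agreement set of two members of $R$ meets $V(D)$ in a closed set $Y\supseteq Z$. Assume that $Y$ contains a vertex of $V(A_j)\setminus Z_j$. Then it contains $V(A_j)$ by Lemma \ref{gen}. Applying Lemma \ref{link} along the branches, starting from their ends, we see that $Y$ contains every vertex whose label contains $j$. Similarly, if $Y$ contains the vertices $\ell_1,\dots,\ell_w$ of $\Theta_\omega$, then it contains the root $r\in V(A_i)\setminus Z_i$.

Let $x$ be a uniformly random member of $R$, and let $\ent$ denote Shannon entropy. For a clique $T$ of $\Lambda$, let $y_T$ be the restriction of $x$ to the vertices whose label contains $T$, and write $y_j=y_{\{j\}}$. If $T\subseteq T'$, then $y_T$ determines $y_{T'}$. By the previous paragraph, $y_j$ is determined by the image of a single vertex, so $\ent(y_j)\le\log n$. Moreover,
\begin{equation}\label{det}
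y_{T_1+i},\dots,y_{T_w+i}\ \text{ determine }\ y_i\quad\text{for every configuration }(i,T_1,\dots,T_w).
\end{equation}

\begin{clm}\label{aver}
The average of $\ent(y_i\mid y_j)$ over the ordered adjacent pairs $(i,j)$ of $\Lambda$ is at most $(w/t)\log n$.
\end{clm}

\begin{proof}
Let $h_l$ be the average of $\ent(y_T)$ over the $l$-cliques $T$ of $\Lambda$. As $h_2\le\log n$ and $h_{t+2}\ge0$, there is $l\in[t]$ with $h_{l+1}-h_{l+2}\le(\log n)/t$. Place the grid $[t]^w$ in the ground set, and take two disjoint $s$-sets $i,j$ outside it. Let $T_a$ consist of the sets $\{z\in[t]^w:z_a=m\}$ for $m\in[l]$. Then $(i,T_1,\dots,T_w)$ is a configuration, and each $T_a+i+j$ is a clique. By \eqref{det},
\[\ent(y_i\mid y_j)\le\sum_{a=1}^w\ent(y_{T_a+i}\mid y_j)\le\sum_{a=1}^w\ent(y_{T_a+i}\mid y_{T_a+i+j})=\sum_{a=1}^w\bigl(\ent(y_{T_a+i})-\ent(y_{T_a+i+j})\bigr).\]
Average this over all permutations of the ground set. These act transitively on the ordered cliques of each size, so the right-hand side averages to $w(h_{l+1}-h_{l+2})$.
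\end{proof}

Now take distinct pairwise intersecting $s$-sets $i_1,\dots,i_w$ and an $s$-set $j$ disjoint from them. By \eqref{det} with $T_a=\{i_a\}$, the variables $y_{i_1},\dots,y_{i_w}$ determine $y_i$ for every $i$ disjoint from $i_1\cup\dots\cup i_w$. For an arbitrary $i$, there are $w$ distinct pairwise intersecting $s$-sets disjoint from $i\cup i_1\cup\dots\cup i_w$. A second application of \eqref{det} shows that $y_{i_1},\dots,y_{i_w}$ determine every $y_i$, and hence $x$. Therefore,
\[\log|R|=\ent(x)\le\ent(y_j)+\sum_{a=1}^w\ent(y_{i_a}\mid y_j).\]
Averaging over the permutations and using Claim \ref{aver} gives $\log|R|\le(1+w^2/t)\log n$. This proves (a).

It remains to prove (b). Consider words over the alphabet $\{\xi_j:j\in V(\Lambda)\}$, up to swapping consecutive letters that are adjacent in $\Lambda$. A class of words is \textit{reduced} if its words have length at most $f$ and none of them has two equal consecutive letters. Let $e\ge2$ be the number of reduced classes of non-empty words. For a prime $q$, take the $\mathbb F_q$-algebra with the reduced classes as a basis, where the product of two classes is their concatenation if that is reduced, and $0$ otherwise. The elements with constant term $0$ are nilpotent, so those with constant term $1$ form a group $\cG$ of order $q^e$. For a clique $T$ of $\Lambda$, let
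\[\cG_T=\Bigl\{\prod_{j\in T}(1+\mu_j\xi_j):\mu_j\in\mathbb F_q\Bigr\}.\]
This is a subgroup, since $\xi_j^2=0$ and the letters involved commute.

\begin{clm}\label{word}
Let $(i,T_1,\dots,T_w)$ be a configuration and $1\le l\le f$. Let $g_m\in\cG_{T_{a_m}+i}\setminus\cG_{\{i\}}$ for $m\in[l]$, where $a_m\ne a_{m+1}$ for $m<l$. Then $g_1\cdots g_l\ne1$.
\end{clm}

\begin{proof}
Choose $j_m\in T_{a_m}$ such that the coefficient $\mu_m$ of $\xi_{j_m}$ in $g_m$ is non-zero. Consecutive letters of the word $\xi_{j_1}\cdots\xi_{j_l}$ are distinct and non-adjacent in $\Lambda$, so this word alone forms a reduced class. When we expand the product, each $g_m$ can contribute at most one letter to this word, and thus it must contribute exactly one. Hence the coefficient of the word is $\mu_1\cdots\mu_l\ne0$.
\end{proof}

For $g\in\cG$ and $v\in V(D)$, let $x^g(v)=(v,g\cG_{\lambda(v)})$. Let $\widetilde D$ be the frame formed by the images of the vertices, cells and links of $D$ under all the maps $x^g$. Its cells are disjoint, because the label is constant on each cell of $D$.

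\begin{clm}\label{girth}
The girth of $\widetilde D$ is more than $f$.
\end{clm}

\begin{proof}
We call vertices and parts \textit{nodes}, and work in the incidence graphs. Each part $E$ of $D$ has a vertex whose label is contained in the labels of all the vertices of $E$. Let $\lambda(E)$ be this label. The nodes of $\widetilde D$ over a node $u$ of $D$ correspond to the left cosets of $\cG_{\lambda(u)}$. Over a connected set of nodes with a common label $T$, there lie disjoint copies of this set, one for each coset of $\cG_T$.

Assume that there is a cycle with at most $2f$ nodes. Adjacent non-special nodes of $D$ have the same label. Thus if the projection of the cycle has no special node, then the cycle projects injectively, contradicting the girth of $D$. Otherwise the projection lies in one $\Theta_\omega$, since it cannot reach the ends. Let $\omega=(i,T_1,\dots,T_w)$.

Split the incidence tree of $\Theta_\omega$ into the following subtrees, each with a constant label: the stars $\Sigma_1,\dots,\Sigma_w$ formed by the special cells and their vertices, the branches hanging at special vertices, and the remaining subtree $\Sigma_0$, which contains $r$. In the incidence graph over $\Theta_\omega$, each copy of a hanging branch is attached by a single edge, so the cycle avoids these copies. Therefore, it passes alternately through copies of $\Sigma_0$ and copies of stars.

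Let the copies of $\Sigma_0$ along the cycle correspond to the cosets $g_0\cG_{\{i\}},\dots,g_l\cG_{\{i\}}$, where $g_l=g_0$ and $1\le l\le f$. Let the $m$th star be a copy of $\Sigma_{a_m}$. For each $a$, a copy of $\Sigma_0$ has exactly one edge to the copies of $\Sigma_a$. As the cycle repeats no edge, consecutive cosets are distinct and $a_m\ne a_{m+1}$. Thus $g_{m-1}^{-1}g_m\in\cG_{T_{a_m}+i}\setminus\cG_{\{i\}}$ for each $m\in[l]$. The product of these elements is $1$, contradicting Claim \ref{word}.
\end{proof}

Take $N$ disjoint copies of $\widetilde D$, and for each $z\in Z$ identify all the vertices over $z$. We show that the resulting graph $G$ is $\cB$-free. A member of $\cB$ avoiding $Z$ would lie in a copy of $\widetilde D$, which is impossible by Claim \ref{girth}. Assume that a member of $\cB$ meets $Z_j$. It is connected with at most $f$ vertices, and the special vertices are at distance at least $f$ from $A_j$. Hence its projection to $D$ lies in $A_j\cup\Phi_j$. All the labels there are $\{j\}$, so the subgraph of $G$ over $A_j\cup\Phi_j$ is the sunflower $S_{Nq^{e-1}}(A_j\cup\Phi_j,Z_j)$. This is $\cB$-free by Lemma \ref{gen}, a contradiction.

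By Lemma \ref{red}, $K_c+(U\cup G)$ is $F$-free. It has $O(q^{e-1})$ vertices, since each $\cG_{\lambda(v)}$ has at least $q$ elements. The $q^e$ maps $x^g$ remain distinct after the identifications, since $\cG_{\{i\}}\cap\cG_{\{j\}}=\{1\}$ for $i\ne j$ and each $A_j$ has a vertex outside $Z$. Choosing one of these maps in each copy of $\widetilde D$, we obtain $q^{eN}$ embeddings of $S_N(W,C)$. For large $n$, choose a prime $q=\Theta(n^{1/(e-1)})$ such that the graph has at most $n$ vertices, and add isolated vertices. This proves (b) with $\varepsilon=1/(e-1)$.
\end{proof}

\end{document}
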